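# The Range of Variation of the Gluon Distribution without a Parametrization: Critical Scales and Exact Accuracy Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The range of the gluon distribution $G(x,Q)$ allowed by deep inelastic and jet data is studied with $\alpha_s$ free and with no assumed functional form for the input distributions. Only positivity and the sum rules are imposed. For idealized data of precision $\varepsilon$, upper and lower bounds with matching exponents are proved at LO, NLO and NNLO. They are governed by the integral $\eta(Q)$ of the gluon cusp anomalous dimension. If $\eta<1$, the data place no upper limit on $G(x,Q)$, however precise they are. If $\eta>1$, the range shrinks as $\varepsilon^{r+o(1)}$, where $r=\min\{1,\eta(Q)/(\eta(Q_1)+3/2)\}$ and $Q_1$ is the lowest scale of the data. The coupling itself is determined to order $\varepsilon$. With the CTEQ4 scales and coupling, the range becomes finite near 11 GeV and proportional to the experimental errors near 120 GeV.

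## 1 Introduction

The gluon distribution is measured indirectly. It drives scaling violations in deep inelastic scattering (DIS) and contributes to jet production, in both cases together with $\alpha_s$. The CTEQ4 analysis [1] estimated the freedom left in $G(x,Q)$ by varying $\alpha_s$ and comparing input gluons with three and five parameters. Its authors described the resulting spread as a minimum range and left a systematic exploration to later work.

That exploration has since used Lagrange multipliers [2], flexible polynomials and neural networks [3,4], and Gaussian processes [5]. The CT25 study compares 287 functional forms and finds that they move $\alpha_s(M_Z)$ by only about 0.0005 [6]. Each method searches a chosen family or adopts a prior, so none bounds the effect of the shapes it leaves out.

Three recent papers come closer to this problem. Hänninen [7] formulates the DIS analysis as a linear inverse problem with known $\alpha_s$, and leaves uniqueness open. Zhu et al. [8] treat one parton distribution as an infinite-dimensional nuisance, for a parameter that enters multiplicatively. Li [9] obtains sharp resolution limits for window averages of the gluon in charm production. These hold at Born level and fixed scale, with an assumed bound on the density.

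This paper asks what the range of $G(x,Q)$ is when every non-negative input is allowed, the coupled evolution is included, and $\alpha_s$ is fitted. Let $Q_0$ be the input scale, let $A_g$ be the coefficient of $1/(1-z)_+$ in $P_{gg}$, and put

$$
\eta(Q)=\int_{Q_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,A_g(\alpha_s(\mu)),\qquad
\nu=\eta(Q_1)+\tfrac32,\qquad r=\min\{1,\eta(Q)/\nu\}. \tag{1}
$$

We prove that the range is infinite for $\eta<1$ and has size $\varepsilon^{r+o(1)}$ for $\eta>1$. We also prove that no change of shape can compensate a change of $\alpha_s$.

Several ingredients are known. The gluon has been eliminated in favor of observables in [10,11]. The role of $\eta$ in large-moment behavior is classical [12]. The use of nearly indistinguishable pairs to measure attainable accuracy, and the possibility of one-sided limits, are standard in statistics [13]. To my knowledge the critical scales, the exponent $r$ and the global bound on $\alpha_s$ are new.

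The results are analytic. No new fit is reported, and the constants multiplying the powers of $\varepsilon$ are not evaluated.

## 2 Issues in a parametrization-free analysis

### Theory input

Set $y=\ln(1/x)$, $t=\ln Q^2$ and $a=\alpha_s(Q)/4\pi$. Let $u=(u_q,u_g)=(x^2\Sigma,x^2G)$, where $\Sigma$ is the quark singlet, and let $F=xF_2^{\rm singlet}/\langle e^2\rangle$. All these functions vanish for $y<0$. The Laplace transform $\hat u(s)=\int e^{-sy}u\,dy$ is the Mellin moment $N=s+2$. In massless leading-twist $\overline{\rm MS}$ theory,

$$
\partial_t\hat u=\gamma(s,a)\hat u,\qquad \hat F=H_q\hat u_q+H_g\hat u_g,\qquad \dot a=\beta(a)=-\beta_0a^2-\cdots. \tag{2}
$$

Here $\gamma$, $H$ and $\beta$ are truncated to polynomials in $a$, and (2) is solved exactly.

Let $S$ be the sector $|\arg(s-\sigma)|\le3\pi/4$, with $\sigma$ as large as needed, and let $\ell=\ln s$. We write $O_+(s^p)$ for a function analytic on $S$ that is $O(|s|^{p+\kappa})$ for every $\kappa>0$. Order by order in $a$,

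$$
\begin{aligned}
\gamma_{ii}&=-A_i\ell+B_i+O_+(s^{-1}),\qquad \gamma_{gq}=O_+(s^{-1}),\\
(s\gamma_{qg},\,H_q,\,sH_g)&=(p_1,\,p_2,\,p_3)+O_+(s^{-1}),
\end{aligned} \tag{3}
$$

where the $p_k$ are polynomials in $\ell$ and $a$. At lowest order,

$$
A_q=4C_Fa,\quad A_g=4C_Aa,\quad B_i=O(a),\quad p_1=2n_fa,\quad p_2=1,\quad p_3=O(a).
$$

Non-singlet anomalous dimensions have the same form as $\gamma_{qq}$.

Equation (3) is the large-$N$ form of the published results through three loops [14], continued to complex $N$ by the asymptotic expansion of harmonic sums [15]. The proofs apply at any higher order that has this form. We assume that $\beta<0$ and $0<A_q\le A_g$ up to the largest coupling used. Through three loops, $A_g=\frac94A_q$. We keep $n_f$ fixed and discuss thresholds in the Appendix.

### Allowed inputs and data

A *candidate* consists of a value $\alpha=\alpha_s(M_Z)$ in a fixed compact interval, together with continuous non-negative inputs at $Q_0$ that obey the sum rules. The data are centered on a reference candidate, marked by a star. We take $\alpha^*$ in the interior of the interval, and each active flavor of the reference input strictly positive for $0<x<1$.

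Let $Y=\ln(1/x_{\min})$, and let $\|\cdot\|$ be the norm of $L^2(0,Y)$. A candidate has

$$
\Delta\chi^2=D^2/\varepsilon^2,\qquad D^2=\int_{t_1}^{t_2}\|F(t)-F^*(t)\|^2dt+|J-J^*|^2. \tag{4}
$$

The first term describes singlet DIS data covering $x_{\min}<x<1$ and $Q_1<Q<Q_2$. Inserting a weight bounded above and away from zero changes only constants. We assume $0<\eta_1<1$, where $\eta_1=\eta(Q_1)$. This holds for the usual cuts.

The optional term $J$ represents jet or other data at scales above some $Q_J$ with $\eta(Q_J)\ge\eta_1+1$. We require only that

$$
|J-J^*|\le C\Big(|\alpha-\alpha^*|+\sum_{\rm flavors}\|x^2(f_i-f_i^*)(Q_J)\|\Big) \tag{5}
$$

whenever the right side is small. This covers cross-sections that are bounded bilinear forms on $L^2(0,Y)$. It even covers a direct measurement of every distribution at $Q_J$.

Fix $x\in(x_{\min},1)$ and $Q>Q_1$, and write $y_*=\ln(1/x)$. The two sides of the allowed range are

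$$
\Delta_\pm=\sup_{D\le\varepsilon}\ \pm x^2\,[G(x,Q)-G^*(x,Q)]. \tag{6}
$$

This is the Lagrange-multiplier range of [2] with the parametrization removed. A tolerance $\Delta\chi^2\le T^2$ replaces $\varepsilon$ by $T\varepsilon$.

We abbreviate $\eta=\eta(Q)$ and $\theta=\eta-\eta_1>0$, evaluated at $\alpha^*$ unless stated otherwise. Constants $c,C>0$ may depend on the reference, the kinematics and $\kappa$. They never depend on $\varepsilon$ or on the candidate.

### Properties of the evolution

A function $m(s)$ that is analytic and polynomially bounded for ${\rm Re}\,s\ge\sigma$ defines a convolution $f\mapsto mf$. This convolution is causal: its values for $y<Y$ involve only the values of $f$ for $y<Y$. Truncating $f$ at $Y$ and using Plancherel's theorem on ${\rm Re}\,s=\sigma$ gives

$$
\|mf\|\le C\sup|m|\,\|f\|,\qquad \sup_{y\le Y}|(mf)(y)|\le C\|m\|_\sigma\|f\|, \tag{7}
$$

where $\|m\|_\sigma^2=\int|m(\sigma+i\omega)|^2d\omega$.

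Let $E(t,t')$ be the evolution matrix of (2). Define

$$
e_i(t,t')=\exp\int_{t'}^t\gamma_{ii},\qquad \eta_i(t,t')=\int_{t'}^tA_i,\qquad\lambda=\min(\eta_q,\eta_g).
$$

The following two lemmas are proved in the Appendix.

**Lemma 1.** *For forward or backward evolution, uniformly on compact ranges of scales and couplings,*

$$
e_i=Z_is^{-\eta_i}[1+O_+(s^{-1})],\qquad E_{ii}=e_i+O_+(s^{-2-\lambda}),\qquad E_{qg},E_{gq}=O_+(s^{-1-\lambda}),
$$

*where $Z_i=\exp\int_{t'}^t B_i>0$.*

**Lemma 2.** *If $k$ is analytic on $S$ and $O(|s|^{-p})$ with $p>0$, its convolution kernel obeys $|K^{(n)}(y)|\le C_ny^{p-1-n}$ for $0<y\le Y$ and all $n\ge0$.*

We also use the fact that the kernel of $s^{-p}$ is $y^{p-1}/\Gamma(p)$.

## 3 Impact of DIS data on the gluon and on $\alpha_s$

### Fixed coupling

Equation (3) shows that DIS sees the gluon through a factor $1/s$. We therefore use $v=(\hat u_q,\hat u_g/s)^T$. Then $\dot v=Pv$ and $\partial_t^k\hat F=b_kv$, where

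$$
P=\begin{pmatrix}\gamma_{qq}&s\gamma_{qg}\\ \gamma_{gq}/s&\gamma_{gg}\end{pmatrix},\qquad b_0=(H_q,sH_g),\qquad b_{k+1}=\dot b_k+b_kP.
$$

Every entry is a polynomial in $(\ell,a)$ plus $O_+(s^{-1})$. A bar will denote the polynomial part. Taking this part commutes with sums, products and $\partial_t$.

The determinant $W=\det(b_0;b_1)$ of the two rows satisfies

$$
\bar W=2n_fa+O(a^2), \tag{8}
$$

because $\bar b_0=(1,0)+O(a)$ and $\partial_t\bar b_0=O(a^2)$. Higher orders therefore cannot make $\bar W$ vanish identically.

**Proposition 1.** *Let $\kappa>0$, and let $\alpha$ be sufficiently close to $\alpha^*$. If $w$ solves the evolution equation and its structure function obeys $\int_{t_1}^{t_2}\|F_w\|^2dt\le\varepsilon^2$, then*

$$
\|s^{-\kappa}w_q(t_1)\|+\|s^{-1-\kappa}w_g(t_1)\|+\|s^{-1-\eta_1-\kappa}w(t_0)\|\le C\varepsilon. \tag{9}
$$

*Proof.* By (8), the leading coefficient of $\bar W$ in $\ell$ is a nonzero polynomial in $a$. Since $a(t)$ is strictly monotonic, there are closed intervals $I\subset(t_1,t_2)$, arbitrarily near $t_1$, on which this coefficient has no zero. The same holds on $I$ for nearby $\alpha$. For large $\sigma$ we then have $|W|\ge c$ on $S\times I$.

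Choose $\zeta\in C_c^\infty(I)$ with $\int\zeta=1$, and let $\tilde E$ be the evolution matrix for $v$. Integration by parts gives

$$
v(t_1)=\int\zeta(t)\,\tilde E(t_1,t)\,(b_0;b_1)^{-1}\binom{\hat F_w}{\partial_t\hat F_w}dt=\int_I m(s,t)\hat F_w(t)\,dt .
$$

By Lemma 1, $m=O_+(s^{\eta_g(t,t_1)})$. This is $O(|s|^\kappa)$ if $I$ is close enough to $t_1$, so (7) bounds the first two terms of (9). The third follows from $E(t_0,t_1)=O(|s|^{\eta_1})$. ∎

### Free coupling

**Proposition 2.** *Every candidate obeys $|\alpha-\alpha^*|\le CD$.*

*Proof.* Changing $\alpha$ translates the running coupling: $a(t)=a^*(t+\tau)$. The shift $\tau$ ranges over a compact interval, and $|\alpha-\alpha^*|\le C|\tau|$.

Define a second-order operator in $t$ by the $3\times3$ determinant

$$
L_\tau\phi=\det\begin{pmatrix}b_0(t+\tau)&\phi\\ b_1(t+\tau)&\dot\phi\\ b_2(t+\tau)&\ddot\phi\end{pmatrix}, \tag{10}
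$$

with the $b_k$ evaluated on the reference trajectory. Since $\partial_t^k\hat F=b_kv$, every candidate with shift $\tau$ satisfies $L_\tau F=0$, whatever its input.

Put $R_\tau=(L_\tau-L_0)/\tau$ and $R_0=\partial_\tau L_\tau|_{\tau=0}$. Then

$$
R_\tau\hat F^*=m_0v^*,\qquad \partial_t(R_\tau\hat F^*)=m_1v^*,
$$

for row vectors $m_0$ and $m_1=\dot m_0+m_0P$. Let $U=\det(m_0;m_1)$.

Lemma 3 of the Appendix shows that, for each $\tau$, there is a $t\in(t_1,t_2)$ at which $\bar U$ is a nonzero polynomial in $\ell$. At that $t$, $1/U$ is bounded on $S$ for large $\sigma$. If $R_\tau F^*$ vanished for all $y<Y$ and $t_1<t<t_2$, Cramer's rule and causality would give $u^*(t)=0$ for $y<Y$. Backward evolution would then make the reference input vanish there, contrary to assumption.

Hence for each $\tau$ some $\zeta\in C_c^\infty(t_1,t_2)$ makes

$$
\Phi_\zeta(\tau)=\Big\|\int\zeta(t)\,s^{-1}R_\tau F^*\,dt\Big\|
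$$

positive. By (7), $\Phi_\zeta$ is continuous in $\tau$. Compactness supplies finitely many $\zeta$ with $\max_\zeta\Phi_\zeta(\tau)\ge c$ for all $\tau$. Since $L_0F^*=L_\tau F=0$,

$$
c|\tau|\le\max_\zeta\Big\|\int\zeta\,s^{-1}L_\tau(F^*-F)\,dt\Big\|\le CD.
$$

The last step integrates by parts in $t$ and uses (7), since the coefficients of $s^{-1}L_\tau$ and their $t$-derivatives are bounded. ∎

Neither proof uses positivity of the candidate. Setting $D=0$ shows that exact singlet data on any interval of $Q$ determine $\alpha_s$, $\Sigma$ and $G$ uniquely for $x>x_{\min}$.

## 4 Variations allowed by DIS and inclusive jet data

We now construct candidates with $\alpha=\alpha^*$ that the data cannot exclude.

It is enough to specify an input change $w$ on $[0,Y]$ that is small in $L^1$ and keeps each flavor positive. We share $w_q$ equally among quarks and antiquarks, which preserves the non-singlets and the valence sum rules. We then cut $w$ off just beyond $Y$ and restore the momentum sum by adjusting the gluon on $[Y+1,Y+2]$. By causality, these adjustments affect neither $D$ nor $G(x,Q)$.

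### A narrow peak

**Proposition 3.** *If $\eta<1$, then $\Delta_+=\infty$ for every $\varepsilon>0$.*

*Proof.* Add to the input gluon a smooth non-negative peak of integral $\delta$, supported in $(y_*-h,y_*)$. Its transform is bounded by $\delta$ on ${\rm Re}\,s=\sigma$.

The multipliers that carry it to $F(t)$ and to $u(t_J)$ are $O_+(s^{-1})$, by (3) and Lemma 1. They are square integrable, so Plancherel's theorem and (5) give $D\le C\delta$, independently of $h$. Fix $\delta$ small enough that $D\le\varepsilon$.

By Lemmas 1 and 2, the kernel of $E_{gg}(t,t_0)$ is $Z_gy^{\eta-1}/\Gamma(\eta)$ plus a bounded function. Therefore

$$
w_g(y_*,t)\ge\delta\,[Z_gh^{\eta-1}/\Gamma(\eta)-C],
$$

which diverges as $h\to0$. ∎

### A narrow oscillation

An excess next to an equal deficit is harder to detect. Li uses such a pair at fixed scale [9]. Here it must also survive backward evolution to a positive input.

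**Proposition 4.** *If $\eta\le\nu$, then $\Delta_\pm\ge c\,\varepsilon^{\eta/(\nu-\kappa)}$ for every small $\kappa>0$ and all sufficiently small $\varepsilon$.*

*Proof.* Take a nonzero odd $\varphi\in C_c^\infty(-1,1)$ with $\varphi\ge0$ on $(-1,0)$. Prescribe the change at $t_1$:

$$
w_q(t_1)=0,\qquad w_g(t_1)=\pm\delta\,h^{\eta_1}\varphi\big((y-y_*)/h\big).
$$

Since $\int\varphi=0$, on ${\rm Re}\,s=\sigma$ we have, for every $n$,

$$
|\hat w_g(t_1)|\le C_n\delta\,h^{\eta_1+1}\,\frac{h|s|}{(1+h|s|)^n}.
$$

For any $m=O(|s|^{-p})$, integration along this line gives

$$
\sup_{y\le Y}|mw_g(t_1)|\le C\delta h^{\eta_1+p}\quad(p<2),\qquad
\|mw_g(t_1)\|\le C\delta h^{\eta_1+p+1/2}\quad(p<\tfrac32). \tag{11}
$$

We apply (11) three times.

(a) Backward evolution to $t_0$ has $p=-\eta_1$. The input change is thus continuous, bounded by $C\delta$, and supported in $y\ge y_*-h$. A small fixed $\delta$ preserves positivity for all small $h$.

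(b) The multipliers leading to $F(t)$ for $t\ge t_1$ are $O_+(s^{-1})$. So are those leading to $u(t_J)$, because $\eta(Q_J)-\eta_1\ge1$. Taking $p=1-\kappa$ gives $D\le Ch^{\nu-\kappa}$.

(c) We have $E_{gg}(t,t_1)=Z_gs^{-\theta}+O(|s|^{-p})$ for any $p$ with $\theta<p<\min(2,1+\theta)$. Such a $p$ exists because $\theta\le3/2$. Hence

$$
w_g(y_*,t)=\pm\,\delta\,h^{\eta}\Big[\frac{Z_g}{\Gamma(\theta)}\int_0^1z^{\theta-1}\varphi(-z)\,dz+o(1)\Big].
$$

The integral is positive. Choosing $h$ so that $Ch^{\nu-\kappa}=\varepsilon$ completes the proof. ∎

## 5 The full range of variation of the gluon

The constructions above give a minimum range. We now show that no other choice of input or coupling changes the exponent.

**Theorem.** *Under the assumptions of Sec. 2, suppose $G^*(x,Q)>0$. As $\varepsilon\to0$:*

1. *The largest allowed $|\alpha-\alpha^*|$ lies between $c\varepsilon$ and $C\varepsilon$.*
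2. *If $\eta<1$, then $\Delta_+=\infty$ and $\Delta_-=\varepsilon^{\eta/\nu+o(1)}$.*
3. *If $1<\eta\le\nu$, then $\Delta_\pm=\varepsilon^{\eta/\nu+o(1)}$.*
4. *If $\eta>\nu$, then $c\varepsilon\le\Delta_\pm\le C\varepsilon$.*

*All statements hold with or without the data $J$. Statements 2–4 also hold with $\alpha$ fixed at $\alpha^*$.*

### Proof of the theorem

*Step 1: the coupling.* Duhamel's formula and Lemma 1 give

$$
\partial_\alpha E(t,t_0)=\int_{t_0}^tE(t,t')\,\partial_\alpha\gamma\,E(t',t_0)\,dt'=O_+(s^{-\eta_q(t,t_0)}).
$$

The same bound holds for $\partial_\alpha(HE)$ and for the non-singlets. These multipliers are bounded, and their kernels are integrable by Lemma 2. At fixed reference input, a change of $\alpha$ therefore changes $D$ and $u_g$ by $O(|\alpha-\alpha^*|)$, uniformly on $[0,Y]$. With Proposition 2, this proves statement 1.

Now take any candidate with $D\le\varepsilon$. Evolve both its input and the reference input with the candidate's coupling, and call the difference $w$. By the preceding estimates, $w$ obeys (9), and

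$$
x^2(G-G^*)=w_g(y_*,t)+O(\varepsilon).
$$

Positivity gives $w_j(t_0)\ge-M$ on $[0,Y]$, where $M$ bounds the reference input. The exponents at $\alpha$ differ from those at $\alpha^*$ by $O(\varepsilon)$. This preserves strict inequalities and changes powers of $\varepsilon$ only by bounded factors.

*Step 2: quark mixing.* Write

$$
w_g(t)=e_g(t,t_1)w_g(t_1)+\big[E_{gq}(t,t_1)w_q(t_1)+(E_{gg}-e_g)(t,t_1)w_g(t_1)\big]. \tag{12}
$$

The bracket consists of multipliers $O_+(s^{\kappa-1})$ acting on the first two functions in (9). For $\kappa<1/2$ it is $O(\varepsilon)$ pointwise, by (7).

The first term is a multiplier $O(|s|^{1+\kappa-\theta})$ acting on $s^{-1-\kappa}w_g(t_1)$. If $\theta>3/2$, this multiplier is square integrable for small $\kappa$. That proves the upper bound in statement 4.

For the lower bound, $G^*(x,Q)>0$ implies that some smooth input change, compactly supported in $(0,y_*)$, alters $G(x,Q)$. Multiplying that change by $\pm c\varepsilon$ proves the claim.

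From now on $\eta\le\nu$. The first term of (12) equals $\sum_jk_jw_j(t_0)$, where $k_j=e_g(t,t_1)E_{gj}(t_1,t_0)$. Lemma 1 gives

$$
k_g=Z_gs^{-\eta}+O_+(s^{-1-\eta})+O_+(s^{-2-\theta}),\qquad k_q=O_+(s^{-1-\theta}). \tag{13}
$$

Both are $O(|s|^{-\eta})$, because $\eta_1<1$. Below, $k$ denotes either of them, $K$ its kernel, and $f$ the corresponding $w_j(t_0)$.

*Step 3: positivity limits the momentum in a short interval.* Put

$$
p=1+\eta_1+\kappa,\qquad h=\varepsilon^{1/(p+1/2)}=\varepsilon^{1/(\nu+\kappa)}.
$$

By (9), $\|s^{-p}f\|\le C\varepsilon$. Take $\psi\in C_c^\infty(0,3)$ with $\psi\ge0$ everywhere and $\psi\ge1$ on $[1,2]$, and set $\psi_h(y)=\psi(y/h)/h$. By (7),

$$
\sup_{y\le Y}|\psi_h*f|\le C\varepsilon\|s^p\hat\psi(hs)\|_\sigma\le C\varepsilon h^{-p-1/2}=C.
$$

Since $|f|\le f+2M$, it follows that

$$
\int_I|f|\,dy\le Ch \tag{14}
$$

for every interval $I\subset(-\infty,y_*]$ of length $h$, once $h<Y-y_*$.

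*Step 4: the part that the data resolve.* Fix an integer $n>\eta$. Choose $\rho\in C_c^\infty(0,1)$ with integral one and vanishing moments of orders $1,\dots,n-1$, and scale it to $\rho_h$ as above. Since $p-\eta>-1/2$, equation (7) gives

$$
|(K*\rho_h*f)(y_*)|\le C\varepsilon\|ks^p\hat\rho(hs)\|_\sigma\le C\varepsilon h^{\eta-p-1/2}=Ch^\eta. \tag{15}
$$

*Step 5: the remainder.* Write

$$
K-K*\rho_h=K\,\mathbf 1_{y\le2h}+K_1.
$$

We claim that

$$
|K_1(y)|\le Ch^{\eta-1}(1+y/h)^{\eta-1-n}.
$$

For $y\le2h$ this follows by integrating $|K|\le Cy^{\eta-1}$ against $|\rho_h|$. For $y>2h$ it follows from Taylor's theorem, the vanishing moments and Lemma 2.

Summing over intervals of length $h$ and using (14),

$$
|(K_1*f)(y_*)|\le Ch^\eta\sum_{j\ge0}(1+j)^{\eta-1-n}\le Ch^\eta. \tag{16}
$$

The only term left is

$$
X=\int_0^{2h}K(y)f(y_*-y)\,dy.
$$

If $\eta>1$, then $|K|\le Ch^{\eta-1}$ on this interval, and (14) gives $|X|\le Ch^\eta$.

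If $\eta<1$, split $K=K_+-K_-$ into its positive and negative parts. By (13) and Lemma 2, $K_-$ is bounded. Using $f\ge-M$ and (14),

$$
X\ge-M\int_0^{2h}K_+\,dy-Ch\ge-Ch^\eta.
$$

We conclude that $\Delta_-\le C\varepsilon^{\eta/(\nu+\kappa)}$ in both cases, and that $\Delta_+$ obeys the same bound when $\eta>1$. Since $\kappa$ is arbitrarily small, Propositions 3 and 4 complete statements 2 and 3. ∎

### The gluon–gluon luminosity

Luminosities reach full accuracy at a lower scale than point values do.

**Corollary.** *If $\eta>\eta_1+1$, all candidates with $D\le\varepsilon$ give the same gluon–gluon luminosity up to $O(\varepsilon)$, uniformly for $x_1x_2\ge x_{\min}$.*

*Proof.* For $\theta>1$ and small $\kappa$, every multiplier in Step 2 is bounded. Together with Step 1, this gives $\|u_g(t)-u_g^*(t)\|\le C\varepsilon$. The luminosity is $(x_1x_2)^{-2}\,u_g*u_g$, evaluated at $y=-\ln x_1x_2$. The Cauchy–Schwarz inequality finishes the proof. ∎

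### Values for the CTEQ4 scales

Take $Q_0=1.6$ GeV, $Q_1=2$ GeV and $\alpha_s(M_Z)=0.116$, as in [1]. The NLO formula in the Appendix gives $\eta_1\simeq0.17$, $\nu\simeq1.67$ and the following rounded values.

| $Q$ (GeV) | $\alpha_s(Q)$ | $\eta$ | $r$ | Comment |
|---|---|---|---|---|
| 5 | 0.206 | 0.69 | 0.41 | lower limit only |
| 11 | 0.170 | 1.00 | 0.60 | upper limit becomes finite |
| 18 | 0.153 | 1.17 | 0.70 | luminosity is $O(\varepsilon)$ above this |
| 25 | 0.144 | 1.27 | 0.76 | lowest jet scale in [1] |
| 91 | 0.116 | 1.61 | 0.97 | |
| 120 | 0.111 | 1.68 | 1 | range proportional to $\varepsilon$ |

Ref. [1] compares gluons at 5 GeV. At that scale, a finite pointwise upper limit requires an assumption about shape, such as smoothness. Above 120 GeV, removing all such assumptions costs only a constant factor.

The jets of [1] have $\mu=E_t/2\ge25$ GeV, so they meet the condition on $Q_J$. Such data can reduce the constants, but cannot change the exponent.

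Ref. [1] found $\alpha_s$ to be the largest source of variation. In the present setting, with $\alpha_s$ fitted, this order reverses at high precision for $\eta<\nu$. The coupling contributes $O(\varepsilon)$, while the shape contributes at least $\varepsilon^{r+o(1)}$ with $r<1$.

## 6 Large $x$ and the high-$E_t$ jets

Ref. [1] accommodated an apparent excess of high-$E_t$ jets by changing the gluon at large $x$, where other data constrained it weakly. The following result quantifies this freedom beyond the reach of DIS. It also shows that the theorem needs a coverage assumption.

**Proposition 5.** *Omit $J$, and restrict the DIS data to $x<x_{\max}<1$. Let $x\in(x_{\max},1)$ and $\eta<2+\eta_q(t,t_0)$. Then for every $b>0$, $\Delta_\pm\ge c_b\,\varepsilon^b$ for small $\varepsilon$.*

Through NNLO the condition on $\eta$ reads $\eta<18/5$, which includes all collider scales.

*Proof.* Choose $\varphi\in C_c^\infty(-1,1)$, non-negative and not identically zero on $(-1,0)$. Adjust it on $(0,1)$ so that its moments of orders $0,\dots,n-1$ vanish. Add $\pm\delta\varphi((y-y_*)/h)$ to the input gluon, with $\delta$ small and fixed.

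The data lie at a positive distance from $y_*$, where the kernel leading to $F$ is smooth by Lemma 2. Taylor's theorem therefore gives $D\le C_nh^{n+1}$.

By Lemmas 1 and 2, the kernel of $E_{gg}(t,t_0)$ is asymptotic to $Z_gy^{\eta-1}/\Gamma(\eta)$ as $y\to0$. Thus $\pm w_g(y_*,t)\ge c_nh^\eta$, which gives $\Delta_\pm\ge c_n\varepsilon^{\eta/(n+1)}$. The integer $n$ is arbitrary. ∎

Beyond its coverage, DIS yields no power-law improvement at all. Such an improvement requires data, such as jets, that reach these values of $x$ directly.

## 7 Summary

Within the data model (4), the size of the allowed gluon range has been determined, as a power of $\varepsilon$, over all non-negative inputs and with $\alpha_s$ free.

- Singlet DIS data determine $\alpha_s$ to $O(\varepsilon)$, whatever the input shapes.
- For $\eta(Q)<1$, the data give a pointwise lower limit on the gluon and no upper limit.
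- For $\eta(Q)>1$, the range is $\varepsilon^{r+o(1)}$, with $r$ given by (1). It is of exact order $\varepsilon$ once $\eta(Q)>\eta(Q_1)+3/2$.
- High-scale jet data do not change these exponents. Beyond the DIS coverage in $x$, DIS alone gives no power law.

The upper bounds assume continuous, flavor-separated DIS coverage up to $x=1$. Quark masses and higher twists are neglected throughout. The lower bounds remain valid if the data are binned or their coverage is reduced.

Positivity at $Q_0$ is an assumption in the $\overline{\rm MS}$ scheme [16], and the critical scale $\eta=1$ depends on where it is imposed. The proofs are unchanged if zero is replaced by any fixed negative lower bound on the inputs. Evaluating the constants for existing data sets remains a numerical task.

## Appendix

### Proof of Lemma 1

The formula for $e_i$ follows by exponentiating (3). Since ${\rm Re}\,\ell=\ln|s|$, we also have

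$$
|e_i(t,t')|\le e^{C|t-t'|}|s|^{-\eta_i(t,t')}.
$$

Expand $E$ in the off-diagonal part $\gamma_{\rm off}=O_+(s^{-1})$. The $n$th term is an ordered integral of $n$ off-diagonal factors separated by diagonal propagators. Because $A_q\le A_g$, the product of these propagators is at most $e^{C|t-t'|}|s|^{-\lambda}$, in either direction of evolution. The $n$th term is therefore bounded by

$$
e^{C|t-t'|}\,|s|^{-\lambda}\,\frac{(|t-t'|\sup_t|\gamma_{\rm off}|)^n}{n!}.
$$

Even terms are diagonal and odd terms are off-diagonal. Summing the two series proves the lemma. ∎

### Proof of Lemma 2

Deform the inversion contour to the rays $s=\sigma+1/y+\xi e^{\pm3\pi i/4}$, $\xi\ge0$. On them $|s|$ is comparable to $1/y+\xi$, and $|e^{sy}|\le Ce^{-\xi y/\sqrt2}$. Thus

$$
|K^{(n)}(y)|\le C_n\int_0^\infty(1/y+\xi)^{n-p}e^{-\xi y/\sqrt2}\,d\xi=C_n'\,y^{p-1-n}.\qquad∎
$$

### Two couplings cannot produce the same scaling violations

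**Lemma 3.** *For each $\tau$, including $\tau=0$, the function $\bar U(\ell,t)$ of Proposition 2 is not identically zero for $t_1<t<t_2$.*

*Proof.* Fix a real $\ell$, and consider the ordinary differential system $\dot v=\bar Pv$. Let $V$ be the space of functions $\bar b_0v$ formed from its solutions. They are analytic for $t>t_1$, and $a\to0$ as $t\to\infty$. By (8), $V$ has dimension two. At large $t$ the kernel of $\bar L_\tau$ is exactly $\{\phi(\cdot+\tau):\phi\in V\}$.

Suppose $\bar U$ vanishes on $(t_1,t_2)$. Up to the nonzero determinant of a fundamental matrix, $\bar U$ is the Wronskian of the images under $\bar R_\tau$ of a basis of $V$. Analytic functions with zero Wronskian are linearly dependent. Hence $\bar R_\tau\phi=0$ for some nonzero $\phi\in V$, and by analyticity this holds for all $t>t_1$.

If $\tau\ne0$, it follows that $\bar L_\tau\phi=0$, so $\phi(\cdot-\tau)\in V$. If $\tau=0$, differentiate the identity $\bar L_\tau[\phi(\cdot+\tau)]=0$ at $\tau=0$. This gives $\bar L_0\dot\phi=-\bar R_0\phi=0$, so $\dot\phi\in V$. In either case $\mathcal T\phi\in V$, where $\mathcal T$ is the shift or the derivative.

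In the variable $a$, the system reads $a\,dv/da=(a\bar P/\beta)v$ and has a regular singular point at $a=0$. The matrix $\bar P$ is upper triangular, so the exponents there are

$$
4C_F\ell/\beta_0+{\rm const},\qquad 4C_A\ell/\beta_0+{\rm const}.
$$

Choose $\ell$ so that neither exponent, nor their difference, is an integer. Frobenius' method then gives a basis of $V$,

$$
\phi_i=a^{d_i}[1+O(a)],\qquad d_i\ne0,\qquad d_1-d_2\notin\mathbb Z,
$$

in which the brackets are convergent power series.

The shifted coupling $a(t-\tau)=a+\beta_0\tau a^2+\cdots$ is analytic in $a$ near zero. Thus $\mathcal T$ preserves each of the two classes $a^{d_i}\times(\text{power series})$. These classes are linearly independent, so $\mathcal T\phi\in V$ forces $\mathcal T\phi_i/\phi_i$ to be constant for at least one $i$. But

$$
\frac{\phi_i(t-\tau)}{\phi_i(t)}=1+d_i\beta_0\tau a+O(a^2),\qquad \frac{\dot\phi_i}{\phi_i}=-d_i\beta_0a+O(a^2).
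$$

The first ratio is not constant for $\tau\ne0$, and the second is never constant. This is a contradiction. ∎

The limit $a\to0$ serves only to show that an analytic function is nonzero. No data at asymptotic scales are needed.

### Thresholds and numerical values

Flavor thresholds above $Q_1$ with continuous matching, as used at LO and NLO, leave the proofs intact. Lemma 1 needs only piecewise continuous coefficients. Propositions 1 and 2 can use the data below the first threshold, with Lemma 3 applied at that $n_f$. A non-singlet combination created at a threshold equals $\Sigma$ there, so in Sec. 4 it obeys the same bounds as $w_q$.

At NLO, $A_g=12a(1+ka)$ and $\beta=-\beta_0a^2(1+ba)$, where

$$
k=\tfrac{67}{3}-\pi^2-\tfrac{10}{9}n_f,\qquad \beta_0=11-\tfrac23n_f,\qquad b=(102-\tfrac{38}3n_f)/\beta_0.
$$

An interval of fixed $n_f$ on which the coupling falls from $a'$ to $a$ contributes

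$$
\frac{12}{\beta_0}\Big[\ln\frac{a'}a+\Big(\frac kb-1\Big)\ln\frac{1+ba'}{1+ba}\Big]
$$

to $\eta$. The table evaluates this expression by hand, using the standard two-loop approximation to $\alpha_s$ with $\Lambda_4=296$ MeV and $\Lambda_5=202$ MeV [1], and a threshold at 5 GeV.

## References

1. H. L. Lai et al., Phys. Rev. D 55 (1997) 1280, hep-ph/9606399.
2. D. Stump et al., Phys. Rev. D 65 (2001) 014012.
3. J. Pumplin, arXiv:0909.5176.
4. T.-J. Hou et al., arXiv:1912.10053; S. Bailey et al., arXiv:2012.04684; R. D. Ball et al., arXiv:2109.02653.
5. A. Candido, L. Del Debbio, T. Giani and G. Petrillo, arXiv:2404.07573; see also arXiv:2612.28921.
6. A. Ablat et al., arXiv:2512.23792.
7. H. Hänninen, arXiv:2609.11896.
8. H. Zhu, J. ter Hoeve, M. Kuusela, M. Ubiali and L. Wasserman, arXiv:2611.04267.
9. C. Li, arXiv:2609.02972.
10. W. Furmanski and R. Petronzio, Z. Phys. C 11 (1982) 293; J. Blümlein and A. Vogt, Phys. Rev. D 58 (1998) 014020.
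11. M. M. Block, L. Durand and D. W. McKay, arXiv:0710.3212; T. Lappi, H. Mäntysaari, H. Paukkunen and M. Tevio, arXiv:2304.06998; G. R. Boroun, L. Durand and P. Ha, arXiv:2605.08940.
12. D. J. Gross, Phys. Rev. Lett. 32 (1974) 1071; G. P. Korchemsky, Mod. Phys. Lett. A 4 (1989) 1257.
13. D. L. Donoho, Ann. Statist. 16 (1988) 1390; Ann. Statist. 22 (1994) 238.
14. S. Moch, J. A. M. Vermaseren and A. Vogt, Nucl. Phys. B 688 (2004) 101; B 691 (2004) 129; B 724 (2005) 3.
15. J. Blümlein, Comput. Phys. Commun. 180 (2009) 2218; arXiv:0901.0837.
16. J. Collins, T. C. Rogers and N. Sato, Phys. Rev. D 105 (2022) 076010; A. Candido, S. Forte, T. Giani and F. Hekhorn, arXiv:2308.00025.
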